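\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Wt}{\widetilde W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\begin{frontmatter}

\title{Spacetime symmetries compatible with CPT violation: a sharp anti-CPT theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anti-CPT theorem states that a field theory violating CPT must break Lorentz invariance, but it does not say how much of the Lorentz group can survive. We answer this question for tempered, translation-invariant correlation functions with positive energy in one frame. A subgroup of the restricted Lorentz group, continuous or discrete, is compatible with CPT violation if and only if it fixes a nonzero four-vector or preserves a regular spacelike polygon with an odd number of vertices. Every allowed case is realized with fermions of the minimal Standard-Model Extension. In a microcausal theory, invariance under a single generic Lorentz transformation already implies CPT.
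\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

The symmetries of spacetime are not independent of one another, and the loss of one can force the loss of others. Such relations matter for experiment because they determine which tests probe the same physics. They are a central theme of Lehnert's survey~\cite{lehnert} of spacetime-symmetry violation and of the Standard-Model Extension (SME)~\cite{sme}. The main general theorem invoked there is Greenberg's anti-CPT theorem~\cite{greenberg}, which rests on Jost's proof of CPT invariance~\cite{jost,sw}. It says that if CPT fails, the Wightman functions and the time-ordered functions cannot both be invariant under the whole Lorentz group. Its hypotheses were scrutinized by D\"utsch and Gracia-Bond\'ia~\cite{dg}, and nonlocal models outside its scope remain under study~\cite{nonlocal}.

It is known that less than the whole Lorentz group suffices for CPT. \'Alvarez-Gaum\'e and V\'azquez-Mozo~\cite{agvm} derived CPT from invariance under all boosts along and all rotations about one axis, with spectral and locality conditions adapted to that axis. Extensions appear in Ref.~\cite{ncaxioms}. Cohen and Glashow~\cite{vsr} gave a similar argument for the group SIM(2), and Goodhew, Thavanesan, and Wall~\cite{gtw} analyzed how a one-parameter boost group leads to the related reflection CRT. Starting from real spacetime symmetries, these arguments all continue a continuous group of boosts to imaginary rapidity, and they yield sufficient conditions on that symmetry group.

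A second line of work assumes no Lorentz symmetry, but requires microcausality and positive energy in \emph{every} frame. The spectrum then has a Lorentz-invariant shape~\cite{bbbe}, and the Wightman functions are finite sums of Lorentz covariants~\cite{beg}. These hypotheses exclude basic CPT-violating SME models, whose energy is positive only in a restricted set of frames~\cite{kl}.

Here we give a necessary and sufficient condition for an \emph{arbitrary} subgroup of the restricted Lorentz group to be compatible with CPT violation. We use Greenberg's notion of symmetry and require positive energy in one frame only. No Lagrangian or expansion in background tensors is assumed. The key step is that one finite boost generates both the analyticity and the continuous symmetry that earlier proofs postulate. To our knowledge, the classification and this enhancement of discrete symmetries are new. We do not address the experimental limits reviewed in Ref.~\cite{lehnert}.

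The paper is organized as follows. Section~\ref{setting} states the assumptions and results. Section~\ref{boost} treats a single boost, and Sec.~\ref{class} derives the classification. In Sec.~\ref{models}, every allowed case is constructed. Consequences are collected in Sec.~\ref{conseq}, and Sec.~\ref{sum} contains a summary.

\section{Residual symmetries and their relation to CPT}
\label{setting}

{\bf Correlation functions.}
The metric signature is $(+,-,-,-)$, and $L={\rm SO}^+(1,3)$. Let $\phi_1,\ldots,\phi_n$, $n\ge2$, be fields with finitely many tensor or spinor components. Fields of half-integer spin are counted as fermions, and their number $n_F$ is taken to be even, the remaining correlators being zero as usual. Define
\begin{equation}
W=\langle0|\phi_1(x_1)\cdots\phi_n(x_n)|0\rangle\,,\qquad
\Wt=(-1)^{n_F/2}\langle0|\phi_n(x_n)\cdots\phi_1(x_1)|0\rangle\,.
\end{equation}
Both take values in the same finite-dimensional representation $D$ of $L$. It extends holomorphically to the proper complex Lorentz group, which contains $-1$. On a component with $J$ undotted spinor indices, $D(-1)=(-1)^J$.

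Put $\xi_j=x_j-x_{j+1}$. The \emph{spectrum} of a distribution $U(\xi)=\int dq\,e^{-i\sum_jq_j\cdot\xi_j}\,\hat U(q)$ is the support of $\hat U$. We assume throughout:
\begin{itemize}
\item[(A1)] $W$ and $\Wt$ are tempered distributions depending only on $\xi_1,\ldots,\xi_{n-1}$.
\item[(A2)] For one future timelike vector $u$, the spectra of $W(\xi)$ and $\Wt(-\xi)$ lie in $\{q:\ q_j\cdot u\ge0\ \text{for all }j\}$.
\end{itemize}
These express translation invariance and positivity of the energy in the rest frame of $u$. Lorentz transformations and CPT act by
\begin{equation}
(\Lambda W)(\xi)=D(\Lambda)\,W(\Lambda^{-1}\xi)\,,\qquad
(\Theta W)(\xi)=D(-1)\,\Wt(-\xi)\,.
\end{equation}
The standard CPT condition~\cite{sw} is $\Theta W=W$. A theory violates CPT if this fails for some correlator.

{\bf Symmetry groups.}
For future timelike or null vectors $v$ and $v'$, let
\begin{equation}
\cO(v,v')=\{\xi:\ v\cdot\xi_j>0>v'\cdot\xi_j\ \text{for all }j\}\,.
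\end{equation}
We call a subgroup $H\subset L$ a \emph{symmetry group} if every $g\in H$ satisfies
\begin{itemize}
\item[(S1)] $gW=W$ and $g\Wt=\Wt$,
\item[(S2)] $W=\Wt$ on $\cO(u,gu)$.
\end{itemize}
The group $H$ need not be closed or connected.

Given (S1), condition (S2) holds in either of two situations. The first is Greenberg's: the time-ordered function $\tau$ is invariant under $g$. Indeed, $\tau=W$ where all $u\cdot\xi_j>0$, and $\tau=\Wt$ where all $u\cdot\xi_j<0$. On $\cO(u,gu)$ we thus have $W=\tau=g\tau=g\Wt=\Wt$. Only distinct times enter, so the ambiguities of $\tau$ at equal times~\cite{dg} play no role. The second situation is microcausality. On $\cO(u,gu)$, any two of the points $x_j$ have opposite time orders in two frames. They are therefore spacelike separated, and the fields can be reordered.

{\bf Geometry.}
An \emph{axis} is a pair $\{\ell,\ell'\}$ of distinct future null rays. The spacelike two-plane orthogonal to both is its \emph{transverse plane}. We write $B(s)=e^{sK}$ for the boost of rapidity $s$ along the axis and $R(\theta)$ for the rotation of the transverse plane. A transformation $B(\eta)R(\theta)$ with $\eta\neq0$ is called \emph{loxodromic}; pure boosts are included. An \emph{odd polygon} is the set of vertices of a regular polygon that lies in a spacelike two-plane, is centered at the origin, and has an odd number $r\ge3$ of vertices.

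Our main result is the following.

\medskip
{\bf Theorem 1 (sharp anti-CPT theorem).}
{\it If $H$ is a symmetry group and $\Theta W\ne W$, then $H$ fixes a nonzero four-vector or maps an odd polygon to itself. Conversely, every subgroup of $L$ with one of these two properties is a symmetry group of all correlators of a unitary, microcausal theory that obeys (A1) and (A2) and violates CPT.}
\medskip

Greenberg's theorem is the case $H=L$. The proof uses a statement of independent interest.

\medskip
{\bf Theorem 2 (symmetry enhancement).}
{\it Let $H$ be a symmetry group.

(a) If $H$ contains $B(\eta)R(\theta)$ with $\eta\ne0$, then
\begin{equation}
B(s)W=W\quad\text{for all real }s\,,\qquad R(\theta)W=W\,,\qquad \Theta W=R(\pi)W\,.
\label{enh}
\end{equation}

(b) If $H$ fixes no nonzero vector and preserves neither an axis nor a spacelike line through the origin, then $\Lambda W=W$ for all $\Lambda\in L$.}

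\section{Continuing a single boost}
\label{boost}

Call an axis $\{\ell,\ell'\}$ \emph{regular} if
\begin{itemize}
\item[(R1)] the spectra of $W(\xi)$ and $\Wt(-\xi)$ lie in $Q=\{q:\ q_j\cdot\ell\ge0,\ q_j\cdot\ell'\ge0\ \text{for all }j\}$,
\item[(R2)] $W=\Wt$ on $\cO(\ell,\ell')\cup\cO(\ell',\ell)$.
\end{itemize}
Conditions of this type are axioms in Ref.~\cite{agvm}. We first derive them from symmetry. Let $\cN$ be the set of null rays belonging to the axis of some loxodromic element of $H$. Conjugation shows that $H$ maps $\cN$ to itself.

\medskip
{\bf Lemma 1.} {\it If $H$ is a symmetry group, any two distinct rays of $\cN$ form a regular axis.}
\medskip

{\it Proof.}
Let $\ell\in\cN$. After passing to an inverse if necessary, there is a loxodromic $g\in H$ with $g\ell=e^\eta\ell$ and $\eta>0$. Expand $u$ along the two null rays and the transverse plane of $g$. The coefficient of $\ell$ is positive, so $e^{-\nu\eta}g^\nu u$ tends to a positive multiple of $\ell$ as $\nu\to\infty$. By (S1), the two spectra are $H$-invariant. By (A2), they then obey $q_j\cdot g^\nu u\ge0$, and in the limit $q_j\cdot\ell\ge0$. This proves (R1).

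The same limit shows that each compact subset of $\cO(\ell,\ell')$ lies in $\cO(g_1u,g_2u)=g_1\cO(u,g_1^{-1}g_2u)$ for suitable $g_1,g_2\in H$. There $W=\Wt$ by (S1) and (S2). Exchanging $\ell$ and $\ell'$ completes (R2).\done

\medskip
The next lemma assumes no Lorentz symmetry. It is a one-axis counterpart of the finite-covariance theorem~\cite{beg}. That theorem needs the full spectral condition, so we give a direct proof, using the familiar continuation in rapidity~\cite{jost,bw}.

\medskip
{\bf Lemma 2.} {\it For a regular axis, there are an integer $N\ge0$ and tempered distributions $W_k$ such that}
\begin{equation}
W=\sum_{k=-N}^NW_k\,,\qquad B(s)W_k=e^{ks}W_k\,,\qquad
\Theta W=R(\pi)\sum_{k=-N}^N(-1)^kW_k\,.
\label{finite}
\end{equation}

{\it Proof.}
Choose coordinates with $\ell\propto(1,0,0,-1)$ and $\ell'\propto(1,0,0,1)$. Put $\xi^\pm=\xi^3\pm\xi^0$ and $q^\pm=(q^0\pm q^3)/2$. Then $B(s)$ multiplies $\xi^\pm$ and $q^\pm$ by $e^{\pm s}$, and
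\begin{equation}
q\cdot\xi=q^-\xi^+-q^+\xi^--\vec q_\perp\cdot\vec\xi_\perp\,,\qquad
Q=\{q_j^\pm\ge0\}\,,\qquad \cJ\equiv\cO(\ell,\ell')=\{\xi_j^\pm>0\}\,.
\end{equation}
The real matrix $I=B(\pm i\pi)=-R(\pi)$ maps $\cJ$ onto $\cO(\ell',\ell)$.

{\it Step 1: uniqueness.}
A tempered distribution $U$ with spectrum in $Q$ that vanishes on $\cJ$ is zero. To see this, smear $U$ with a test function of the transverse coordinates. The result has its spectrum in an orthant, so it is the boundary value of a function holomorphic in a tube in the variables $\xi^\pm_j$. Such a boundary value vanishes identically if it vanishes on a nonempty open set~\cite[Ch.~2]{sw}. The transverse test function was arbitrary, so $U=0$.

{\it Step 2: continuation to a strip.}
Fix $f\in C_c^\infty(\cJ)$. For $s=\sigma+iy$, set
\begin{equation}
e_s(q)=\int d\xi\,f(\xi)\,\exp\Big(-i\sum_jq_j\cdot B(-s)\xi_j\Big)\,.
\end{equation}
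The real part of the exponent is
\begin{equation}
-\sin y\,\sum_j\big(e^{-\sigma}q_j^-\xi_j^++e^{\sigma}q_j^+\xi_j^-\big)\,.
\label{real}
\end{equation}
Let $\chi(q)=\prod_j\chi_1(q_j^+)\chi_1(q_j^-)$, where $\chi_1$ is smooth, equals 1 on $[-1,\infty)$, and vanishes on $(-\infty,-2]$. For $s$ in a compact subset of the strip $0\le y\le\pi$, expression~\eqref{real} is bounded above on the supports of $f$ and $\chi$. Integration by parts in $\xi$ then shows that $\chi e_s$ decreases faster than any power of $|q|$, uniformly in such $s$. Derivatives of $e_s$ in $q$ or $s$ only insert polynomials in $q$ and $\xi$. Hence $s\mapsto\chi e_s$ is continuous from the closed strip into Schwartz space and holomorphic in the interior. The function
\begin{equation}
F(s)=\langle\hat W,\chi e_s\rangle
\end{equation}
is therefore continuous on the strip and holomorphic inside. On the two edges $B(-s)$ is real, and by (R1) the cutoff can be dropped:
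\begin{equation}
F(\sigma)=\int d\xi\,f(\xi)\,W(B(-\sigma)\xi)\,,\qquad
F(\sigma+i\pi)=\int d\xi\,f(\xi)\,W(B(-\sigma)I\xi)\,.
\label{edges}
\end{equation}

{\it Step 3: growth.}
We have $e_{\sigma+iy}=e_{iy}\circ B(\sigma)$. Both $\chi$ and $\chi\circ B(\sigma)$ equal 1 near $Q$, so
$F(\sigma+iy)=\langle\hat W,(\chi e_{iy})\circ B(\sigma)\rangle$.
By (A1), $\hat W$ is bounded in a seminorm $\max_{|\gamma|\le M}\sup_q(1+|q|)^M|\partial^\gamma\,\cdot\,|$ for some integer $M$. Composition with $B(\sigma)$ increases this seminorm by at most a constant times $e^{2M|\sigma|}$. The functions $\chi e_{iy}$, $0\le y\le\pi$, form a bounded set in Schwartz space. Thus $|F(\sigma+iy)|\le C_f\,e^{2M|\sigma|}$, where $M$ does not depend on $f$.

{\it Step 4: gluing.}
The spectrum of $\Wt$ lies in $-Q$. The same construction with $\chi(-q)$ gives a function $\widetilde F$ on $-\pi\le y\le0$. It obeys the same bound, after increasing $M$ if needed, and its edge values are those in Eq.~\eqref{edges} with $\Wt$ in place of $W$. By (R2),
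\begin{equation}
F(\sigma)=\widetilde F(\sigma)\,,\qquad F(\sigma+i\pi)=\widetilde F(\sigma-i\pi)\,.
\label{glue}
\end{equation}
By Morera's theorem, $F$ and $\widetilde F$ extend to one entire function of period $2\pi i$. The growth bound and Cauchy's estimates make it a Laurent polynomial in $e^s$ with exponents of modulus at most $2M$.

In the representation $D$, the boost generator is diagonalizable with integer eigenvalues, of modulus at most $w$, say. Hence $(B(s)W)(f)=D(B(s))F(s)$ is a Laurent polynomial with exponents of modulus at most $N=2M+w$. It is annihilated by $P(d/ds)$, where $P(X)=\prod_{k=-N}^N(X-k)$. Setting $s=0$ shows that $P(K)W$ vanishes on $\cJ$, where $KU\equiv\frac{d}{ds}B(s)U|_{s=0}$. Since $K$ does not enlarge spectra, Step~1 gives $P(K)W=0$ everywhere.

{\it Step 5: conclusion.}
The roots of $P$ are simple. Therefore $W=\sum_kW_k$ with $KW_k=kW_k$, where each $W_k$ is a polynomial in $K$ applied to $W$. This gives the first two relations in Eq.~\eqref{finite}. The identity $D(B(s))F(s)=\sum_ke^{ks}W_k(f)$ extends from real to complex $s$. At $s=i\pi$, Eq.~\eqref{glue} yields
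\begin{equation}
\sum_k(-1)^kW_k(f)=\int d\xi\,f(\xi)\,D(I)\,\Wt(I\xi)=(R(\pi)\Theta W)(f)\,.
\end{equation}
Both distributions have their spectra in $Q$, so they agree everywhere by Step~1. Applying $R(\pi)$ gives the last relation.\done

\medskip
{\bf Proof of Theorem 2(a).}
By Lemma~1, the axis of $B(\eta)R(\theta)$ is regular, so Lemma~2 applies. Rotations about the axis commute with $K$. The invariance of $W$ therefore holds for each $W_k$ separately, and iteration gives
\begin{equation}
W_k=e^{\nu k\eta}R(\nu\theta)W_k\qquad\text{for all integers }\nu\,.
\end{equation}
For any test function $f$, the quantity $(R(\vartheta)W_k)(f)$ is continuous and periodic in $\vartheta$, and hence bounded. If $k\ne0$, we may let $\nu k\eta\to-\infty$, which gives $W_k=0$. Thus $W=W_0$, and all three statements in Eq.~\eqref{enh} follow.\done

\section{Classifying the residual symmetries}
\label{class}

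Let $G=\{\Lambda\in L:\Lambda W=W\}$. This is a closed subgroup containing $H$, and its Lie algebra $\fg$ consists of the generators that annihilate $W$.

We identify the null rays with the Riemann sphere and $L$ with ${\rm PSL}(2,\mathbb C)$. The Lorentz algebra becomes the real Lie algebra of vector fields $(c_0+c_1z+c_2z^2)\partial_z$ with complex coefficients. Up to sign, the boost generators of the axes $\{z_1,\infty\}$ and $\{z_1,z_2\}$ are
\begin{equation}
(z-z_1)\,\partial_z\qquad\text{and}\qquad\frac{(z-z_1)(z-z_2)}{z_1-z_2}\,\partial_z\,.
\label{gens}
\end{equation}
Let $L_b$ denote the stabilizer in $L$ of a nonzero vector $b$. It is isomorphic to SO(3), E(2), or ${\rm SO}^+(1,2)$, and it is always connected. The vector fields with real coefficients form a subalgebra $\fs\cong\mathfrak{sl}(2,\mathbb R)$, which is the Lie algebra of $L_b$ for a spacelike $b$. The only vectors annihilated by $\fs$ are the multiples of $b$.

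The set $\cN$ is empty, has two elements, or has at least three. The first case is classical.

\medskip
{\bf Lemma 3.} {\it If $\cN$ is empty, $H$ fixes a timelike or a nonzero null vector.}
\medskip

{\it Proof.}
All ${\rm SL}(2,\mathbb C)$ matrices representing elements of $H$ have traces in $[-2,2]$. Suppose $H$ contains a parabolic element, which we conjugate to $t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $g\in H$, the trace ${\rm tr}(t^\nu g)={\rm tr}\,g+\nu g_{21}$ is bounded in $\nu$, so $g_{21}=0$. Then $g_{11}+g_{11}^{-1}\in[-2,2]$ gives $|g_{11}|=1$. Hence $X\mapsto gXg^\dagger$ fixes the null vector $X={\rm diag}(1,0)$. If there is no parabolic element, all elements other than the identity are elliptic. Such a group of M\"obius transformations has a common fixed point in hyperbolic three-space~\cite[Sec.~4.3]{beardon}, that is, it fixes a unit timelike vector.\done

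\medskip
{\bf Lemma 4.} {\it If $H$ is a symmetry group and $\cN$ has at least three elements, then $\fg$ is conjugate to $\fs$ or is the whole Lorentz algebra.}
\medskip

{\it Proof.}
There are two loxodromic elements of $H$ with different axes. By Theorem~2(a), both boost generators lie in $\fg$.

Suppose first that the axes share a ray. We may take them to be $\{0,\infty\}$ and $\{1,\infty\}$, so that $z\partial_z$ and $\partial_z$ annihilate $W$. By Lemma~1, the axis $\{0,1\}$ is regular too. By Lemma~2, the distributions $K'^{\,\nu}W$, $\nu\ge0$, with $K'=z(z-1)\partial_z$ span a finite-dimensional space. The generators $K'$, $z\partial_z$, and $\partial_z$ form a basis of $\fs$. By the Poincar\'e--Birkhoff--Witt theorem, this space is thus the whole $\fs$-module generated by $W$. In it, $W$ is a highest-weight vector of weight zero. In a finite-dimensional representation of $\mathfrak{sl}(2)$ such a vector is invariant, so $\fs\subset\fg$.

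Suppose next that the axes are disjoint. We take them to be $\{0,\infty\}$ and $\{z_1,z_2\}$. By Eq.~\eqref{gens}, the second generator has $c_0\ne0$ and $c_2\ne0$. Its three terms are eigenvectors of ${\rm ad}(z\partial_z)$ with eigenvalues $-1$, $0$, and $1$, so each lies in $\fg$. After rescaling $z$, we have $\partial_z,\ z\partial_z,\ cz^2\partial_z\in\fg$ with $c\ne0$. If $c$ is real, these span $\fs$. Otherwise $[\partial_z,cz^2\partial_z]=2cz\partial_z$ shows that $iz\partial_z\in\fg$, and commutators with $iz\partial_z$ give the whole algebra.

In all cases $\fs\subset\fg$. The Lorentz algebra is $\fs\oplus i\fs$, and $\fs$ acts irreducibly on $i\fs$. So $\fg$ is $\fs$ or everything.\done

\medskip
{\bf Proof of Theorem 2(b).}
By Lemma~3, $\cN$ is not empty. It cannot have exactly two elements, since $H$ would then preserve an axis. So Lemma~4 applies. The group $H$ normalizes $\fg$. If $\fg$ were conjugate to $\fs$, then $H$ would preserve the spacelike line annihilated by $\fg$. Hence $\fg$ is the whole algebra, and $G=L$.\done

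\medskip
{\bf Proof of the first half of Theorem 1.}
Let $\Theta W\ne W$. If $\cN$ is empty, Lemma~3 gives a fixed vector. Otherwise, choose a loxodromic element of $H$. For its axis, Theorem~2(a) gives
\begin{equation}
B(s)\in G\quad\text{for all real }s\,,\qquad R(\pi)\notin G\,.
\label{key}
\end{equation}

Suppose $\cN$ has at least three elements. Since $G\neq L$, Lemma~4 shows that the identity component of $G$ is $L_b$ for a spacelike $b$. Every $g\in H$ normalizes $L_b$ and so obeys $gb=\pm b$. Since $B(s)$ fixes $b$, this vector is transverse, and $R(\pi)b=-b$. If $gb=-b$ for some $g\in H$, then $g^{-1}R(\pi)\in L_b\subset G$, contradicting Eq.~\eqref{key}. Thus $H$ fixes $b$.

Suppose finally that $\cN$ has two elements. Then $H$ preserves the axis and acts by isometries on its transverse plane. An element that exchanges the two rays acts there as a reflection, since its total determinant is $1$. An element that preserves each ray has the form $B(s)R(\vartheta)$, and then $R(\vartheta)\in G$ by Eq.~\eqref{key}. The transverse rotations in $G$ form a closed subgroup of SO(2) that omits $R(\pi)$, which must be cyclic of odd order. The image of $H$ in O(2) is therefore cyclic or dihedral, with an odd number $r$ of rotations. Take a nonzero transverse vector, on a mirror line if there is one. Its orbit is a single vector if $r=1$ and an odd polygon if $r\ge3$.\done

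\section{Realizing the allowed symmetries in the SME}
\label{models}

We now prove the second half of Theorem~1. Let $H$ permute the vectors $b_1,\ldots,b_r$, which are either one nonzero vector ($r=1$) or the vertices of an odd polygon. Set $u=(1,0,0,0)$. For a polygon, choose the frame so that all $b_a^0=0$. Fix $m>0$ and rescale the vectors so that $|b_a^0|+|\vec b_a|<m$. Consider
\begin{equation}
\mathcal L=\sum_{a=1}^r\overline\psi_a\big(i\gamma^\mu\partial_\mu-m-b_a^\mu\gamma_5\gamma_\mu\big)\psi_a\,,\qquad
\Psi=\sum_{a=1}^r\psi_a\,.
\end{equation}
Our theory consists of the correlators of $\Psi$ and $\overline\Psi$. Each term in $\mathcal L$ is the well-known $b^\mu$ model, whose symmetry, stability, and causality were studied in Refs.~\cite{sme,kl}. We verify the properties needed here.

{\bf Stability and causality.}
One flavor has the Hermitian one-particle Hamiltonian
\begin{equation}
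h_b(\vec p)=\vec\alpha\cdot\vec p+m\gamma^0-b^0\gamma_5+\vec b\cdot\vec\Sigma\,,\qquad
\vec\alpha=\gamma^0\vec\gamma\,,\quad\vec\Sigma=\gamma_5\vec\alpha\,.
\end{equation}
Its eigenvalues obey $|E|\ge m-|b^0|-|\vec b|>0$. Filling the negative-energy states gives a Fock representation with positive metric and positive energy. The anticommutator is
\begin{equation}
C_b(\xi)=\{\psi(\xi),\overline\psi(0)\}=\int\frac{d^3p}{(2\pi)^3}\,e^{i\vec p\cdot\vec\xi}\,e^{-ih_b(\vec p)\xi^0}\gamma^0=W_b-\Wt_b\,,
\label{anti}
\end{equation}
where $W_b$ and $-\Wt_b$ are its positive- and negative-frequency parts. The two-point functions of $\Psi$ are $W=\sum_aW_{b_a}$ and $\Wt=\sum_a\Wt_{b_a}$, and Wick's theorem gives all higher ones. Hence (A1) and (A2) hold. The field equation is a symmetric hyperbolic system with the same principal part as the free Dirac equation. Thus $C_b$ vanishes at spacelike separation, and $\Psi$ is microcausal. This gives (S2).

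{\bf Invariance under $H$.}
Up to a constant factor, $C_b$ is the difference of the retarded and advanced Green functions. These are fixed uniquely by their supports in the forward and backward cones. Covariance of the field equation then gives $\Lambda C_b=C_{\Lambda b}$ for all $\Lambda\in L$.

In particular, the spectrum of $C_b$ is invariant under $L_b$. It avoids a neighborhood of $q^0=0$, and $L_b$ is connected, so $L_b$ preserves the sign of $q^0$ on it. Therefore $W_b$ and $\Wt_b$ are separately $L_b$-invariant. A spatial rotation $S$ also preserves $q^0$, so $SW_b=W_{Sb}$ and $S\Wt_b=\Wt_{Sb}$.

Now let $g\in H$ and $gb_a=b_{a'}$. Choose a spatial rotation $S$ with $Sb_a=b_{a'}$. Then $S^{-1}g\in L_{b_a}$, so $gW_{b_a}=W_{b_{a'}}$, and likewise for $\Wt$. The sums over $a$ are invariant, and Wick's theorem gives (S1) for all correlators.

{\bf CPT violation.}
On Dirac matrices, $D(-1)$ acts as conjugation by $\gamma_5$. If $\Theta W=W$, then $C=W-\Wt$ obeys $C(\xi)=-\gamma_5C(-\xi)\gamma_5$. From $\gamma_5h_b(-\vec p)\gamma_5=-h_{-b}(\vec p)$ and Eq.~\eqref{anti}, we find $-\gamma_5C_b(-\xi)\gamma_5=C_{-b}(\xi)$. CPT would thus require
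\begin{equation}
\sum_ae^{-ih_{b_a}(\vec p)t}=\sum_ae^{-ih_{-b_a}(\vec p)t}\qquad\text{for all }\vec p\text{ and }t\,.
\label{need}
\end{equation}
For $r=1$, differentiation at $t=0$ gives $b_1=0$, a contradiction.

For a polygon, $b^0=0$ and
$h_b^2=\vec p^{\,2}+m^2+\vec b^{\,2}+2\gamma_5\,\vec b\cdot\vec p+2m\gamma^0\,\vec b\cdot\vec\Sigma$.
The last two terms anticommute, so the eigenvalues of both $h_b$ and $h_{-b}$ satisfy
\begin{equation}
E^2=\vec p^{\,2}+m^2+\vec b^{\,2}\pm2\sqrt{(\vec b\cdot\vec p)^2+m^2\vec b^{\,2}}\,.
\end{equation}
All vertices have the same length, and no two are opposite because $r$ is odd. We can therefore choose $\vec p$ so that the numbers $(\vec b_a\cdot\vec p)^2$ are distinct. Terms with different $a$ in Eq.~\eqref{need} then have no frequency in common, and the equation must hold term by term. This again gives $b_a=0$, a contradiction. CPT is violated, and Theorem~1 is proved.\done

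\section{Consequences for models and tests}
\label{conseq}

{\bf One transformation suffices.}
Suppose the Wightman functions of a microcausal theory are invariant under one transformation $B(\eta)R(\theta)$ with $\eta\ne0$. Its powers form a symmetry group. The closure of the group generated by $R(\theta)$ contains $R(\pi)$ unless $\theta/2\pi$ is a fraction with odd denominator. Outside this exception, Theorem~2(a) gives CPT. Almost every element of $L$, in the sense of Haar measure, thus enforces CPT by itself. Section~\ref{models} shows that none of the exceptional angles can be removed.

{\bf Patterns of Lorentz breaking.}
The stabilizer of a polygon is one dimensional. A CPT-violating vacuum therefore retains at most three Lorentz generators, and if it retains two or more, its symmetry group fixes a four-vector. On the other hand, CPT violation does not always require a preferred vector: the group generated by the boosts $B(s)$ and $R(2\pi/3)$ fixes none.

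{\bf Discrete groups and very special relativity.}
The rotations of a cube and the boost with $\cosh\eta=3$ along a face diagonal are integer matrices, so they generate a discrete group. The only proper nonzero subspaces invariant under the rotations are the time axis and its orthogonal complement, and the boost preserves neither. By Theorem~2(b), this discrete symmetry forces full Lorentz invariance of $W$.

Theorem~2(b) also applies to HOM(2), the group $z\mapsto\lambda z+c$ with $\lambda>0$ and $c\in\mathbb C$, and hence to the larger group SIM(2). Cohen and Glashow~\cite{vsr} showed that these groups admit no Lorentz-violating local operators, and they turned to nonlocal amplitudes. We find that a Lorentz-violating correlator obeying (A1), (A2), and (S1) for HOM(2) must violate (S2). Its time-ordered function then cannot share the symmetry, whether or not the theory is local.

{\bf Comparing CPT and Lorentz tests.}
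If one loxodromic symmetry survives, Eq.~\eqref{enh} gives $\Theta W-W=R(\pi)W-W$. The CPT asymmetry of any correlator then \emph{equals} its change under a half turn about the axis, at all orders in the symmetry breaking.

An inequality remains when no Lorentz symmetry survives but some axis is regular. Every axis is regular, for example, in a microcausal theory with positive energy in all frames. Below, the test function $f$ includes a contraction of all field indices, and $T_k$ is the Chebyshev polynomial of degree $k$.

\medskip
{\bf Theorem 3.} {\it For a regular axis, with $N$ as in Lemma~2, and for every test function $f$ and every $\eta>0$,}
\begin{equation}
\big|(\Theta W-W)(f)\big|\le T_{2N}\big(\coth(\eta/2)\big)\,\max_{|s|\le\eta}\big|(R(\pi)B(s)W-W)(f)\big|\,.
\label{bound}
\end{equation}

{\it Proof.}
By Lemma~2, $\Delta(s)=(R(\pi)B(s)W-W)(f)$ is a Laurent polynomial in $e^s$ with $\Delta(\pm i\pi)=(\Theta W-W)(f)$. Its even part is $p(\cosh s)$ for a polynomial $p$ of degree at most $N$, and $p(-1)=(\Theta W-W)(f)$. On $[1,\cosh\eta]$, $|p|$ is bounded by the maximum in Eq.~\eqref{bound}. Chebyshev's inequality states that a polynomial of degree at most $N$ bounded by 1 on $[-1,1]$ is bounded by $T_N(x)$ at real $x>1$. The decreasing affine map from $[1,\cosh\eta]$ onto $[-1,1]$ sends $-1$ to $x=2\coth^2(\eta/2)-1$, and $T_N(x)=T_{2N}(\coth(\eta/2))$.\done

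\medskip
In such theories, a CPT asymmetry of a given size implies a Lorentz asymmetry of a definite minimum size in the same correlator. The constant depends on the theory only through $N$.

\section{Summary}
\label{sum}

We have determined which subgroups of the restricted Lorentz group can remain symmetries when CPT is violated. They are exactly those that fix a nonzero four-vector or preserve an odd polygon. The necessity of this condition follows from the enhancement of one finite boost to a continuous symmetry, which makes CPT equivalent to a half turn. Its sufficiency follows from explicit SME fermion models.

The results concern flat spacetime with exact translation invariance, tempered correlators, and the standard actions of Lorentz transformations and CPT on the fields. As with the original theorem~\cite{dg}, these hypotheses must be checked in any given interacting model. They are linear in $W$ and $\Wt$, however, and positivity of the Hilbert-space metric was not used to derive the constraints. The constraints therefore also hold at each order of a perturbative expansion that satisfies the hypotheses. Extending the classification to broken translation invariance, as with the varying couplings discussed in Ref.~\cite{lehnert}, remains open.

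\end{document}
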